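\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\dv}{\underline{\dim}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Locally semi-simple quiver representations via the Euler form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Kac, Chindris and Kline proved that an acyclic quiver is
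tame exactly when all of its representations with semi-simple endomorphism ring
are locally semi-simple. We give a short proof from the Hilbert--Mumford
criterion and the sign of the Tits form. It treats all tame quivers at once and
needs no classification of their representations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We work over an algebraically closed field $K$ of characteristic zero. Quivers
are finite, connected and acyclic, and representations have finite dimension.
As in \cite{CK}, the tame quivers are the Dynkin and the Euclidean ones, and all
others are wild.

A representation of dimension vector $\beta$ is \emph{locally semi-simple} when
its orbit under $\SL(\beta)$ is closed. Such a representation has a semi-simple
endomorphism ring, by work of King \cite{K} and Shmelkin \cite{Shm}. Kac
\cite[page 161]{Kac} proposed the converse for tame quivers. Shmelkin
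\cite[Section 4]{Shm} established it for the equioriented quiver of type $A_n$,
and Chindris and Kline settled the question in general:

\begin{theorem}[\cite{CK}]\label{main-thm}
For a quiver $Q$, the following are equivalent:
\begin{enumerate}
\item $Q$ is tame;
\item every representation $V$ of $Q$ such that $\End_Q(V)$ is semi-simple is
locally semi-simple.
\end{enumerate}
\end{theorem}

The proof in \cite{CK}, which is the only earlier one we know, looks for a weight
making all indecomposable summands of $V$ stable. If $Q$ is Dynkin, or if some
summand is not regular, the summands are ordered into an exceptional sequence
and a theorem of Derksen and Weyman \cite{DW} supplies the weight. If all
summands are regular, the weight is built tube by tube, using Auslander--Reiten
theory and a lemma of Ingalls, Paquette and Thomas \cite{IPT}. The wild case
rests on the strict wildness of wild path algebras.

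Our proof uses none of these results. Its main point is that, over a tame quiver,
a subrepresentation of $V^m$ splits off as soon as its dimension vector is an
integral combination of those of the summands of $V$. This follows from two
inequalities for the Euler form. A one-parameter subgroup of $\SL(\beta)$ that
degenerates $V$ gives such a subrepresentation, so the degeneration is trivial.
For a wild quiver, a counterexample comes directly from a smallest dimension
vector on which the Tits form is negative.

Section \ref{background-sec} lists the three classical facts that we quote.
Section \ref{tame-sec} contains the splitting statement and its consequence for
orbits. In Section \ref{proof-sec} we treat wild quivers and deduce
Theorem \ref{main-thm}. The sources of the ideas we borrow are given where they
are used.

\section{Background}\label{background-sec}
Let $Q$ have vertex set $Q_0$ and arrow set $Q_1$, an arrow $a$ going from $ta$
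to $ha$. For a dimension vector $\beta$, the group
$\GL(\beta)=\prod_x\GL(\beta(x),K)$ and its normal subgroup
$\SL(\beta)=\prod_x\SL(\beta(x),K)$ act on
\[
\rep(Q,\beta)=\prod_{a\in Q_1}\Hom_K(K^{\beta(ta)},K^{\beta(ha)})
\]
by $(gV)(a)=g(ha)V(a)g(ta)^{-1}$. The $\GL(\beta)$-orbits are the isomorphism
classes.

\subsection{The Euler form}
For $\alpha,\beta\in\ZZ^{Q_0}$, the Euler form and the Tits form are
\[
\la\alpha,\beta\ra=\sum_{x\in Q_0}\alpha(x)\beta(x)
-\sum_{a\in Q_1}\alpha(ta)\beta(ha),
\qquad q(\alpha)=\la\alpha,\alpha\ra .
\]
Ringel's formula \cite{R} says that, for all representations $X$ and $Y$,
\begin{equation}\label{euler}
\la\dv X,\dv Y\ra=\dim\Hom_Q(X,Y)-\dim\Ext^1_Q(X,Y).
\end{equation}
All we need to know about tame and wild quivers is the following property of
their graphs.

\begin{theorem}[{\cite[Section 4]{CB}}]\label{tits}
If $Q$ is tame, then $q\geq0$ on $\ZZ^{Q_0}$ and the zeros of $q$ are the
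multiples of one vector $\delta$ (with $\delta=0$ for Dynkin quivers). If $Q$ is
wild, then $q(\alpha)<0$ for some dimension vector $\alpha$.
\end{theorem}

\subsection{Closed orbits}
We use the Hilbert--Mumford criterion in the following form. It is
\cite[Theorem 1.4]{Kempf} applied to the boundary of the orbit.

\begin{theorem}\label{HM}
Let a connected reductive group $G$ act on an affine variety, and suppose that
the orbit $Gv$ is not closed. Then there is a one-parameter subgroup
$\lambda:K^*\to G$ such that $\lim_{s\to0}\lambda(s)v$ exists and lies in
$\overline{Gv}\setminus Gv$.
\end{theorem}

\subsection{Semi-simple endomorphism rings}
A representation $V$ is \emph{Schur} if $\End_Q(V)=K$. Following \cite{CK}, we
call $V_1,\ldots,V_r$ an \emph{orthogonal Schur sequence} if each $V_i$ is Schur
and $\Hom_Q(V_i,V_j)=0$ for $i\neq j$. Since $K$ is the only finite-dimensional
division algebra over $K$, pairwise non-isomorphic non-zero representations form
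such a sequence as soon as every non-zero morphism between them, endomorphisms
included, is invertible. The next lemma is standard.

\begin{lemma}\label{schur}
If $\End_Q(V)$ is semi-simple, then the pairwise non-isomorphic indecomposable
summands $V_1,\ldots,V_r$ of $V$ form an orthogonal Schur sequence.
\end{lemma}

\begin{proof}
View a non-zero morphism $f:V_i\to V_j$ as an element of $\End_Q(V)$. In a
semi-simple ring we can solve $fgf=f$, and we may replace $g$ by its component
$V_j\to V_i$. Then $gf$ and $fg$ are non-zero idempotent endomorphisms of
indecomposables, hence identities. So $f$ is invertible.
\end{proof}

\section{The tame case}\label{tame-sec}

\subsection{Splitting of subrepresentations}

\begin{prop}\label{split}
Let $Q$ be tame and let $V_1,\ldots,V_r$ be an orthogonal Schur sequence. Put
$\beta_i=\dv V_i$ and $\Lambda=\sum_i\ZZ\beta_i$. If $W$ is a direct sum of
copies of the $V_i$, then every subrepresentation $U\leq W$ with
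$\dv U\in\Lambda$ is a direct summand of $W$.
\end{prop}

\begin{proof}
We use induction on the total dimension of $W$, and may assume $U\neq0$. Any
non-zero morphism $V_i\to W$ or $W\to V_i$ splits, because one of its components
$V_i\to V_i$ is a non-zero scalar. This gives two reductions.
\begin{itemize}
\item If $\Hom_Q(V_i,U)\neq0$, then $W=A\oplus W'$ with $V_i\simeq A\leq U$. Thus
$U=A\oplus(U\cap W')$, and it suffices to split $U\cap W'$ off $W'$.
\item If $\Hom_Q(W/U,V_i)\neq0$, then $W=A\oplus W'$ with $A\simeq V_i$ and
$U\leq W'$, and it suffices to split $U$ off $W'$.
\end{itemize}
In both cases $W'$ is a direct sum of copies of the $V_j$ by Krull--Schmidt, and
the induction hypothesis applies. So we may assume that
$\Hom_Q(V_i,U)=0=\Hom_Q(W/U,V_i)$ for all $i$.

The vectors $\mu=\dv U$ and $\nu=\dv W/U$ lie in $\Lambda$, and \eqref{euler}
gives
\begin{equation}\label{signs}
\la\beta_i,\mu\ra\leq0,\qquad
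\la\nu,\beta_i\ra\leq0,\qquad
\la\beta_i,\beta_j\ra\leq0\quad(i\neq j).
\end{equation}
Choose any expression of $\mu$ as an integral combination of the $\beta_i$, and
separate the positive coefficients from the negative ones. This writes
$\mu=\mu^+-\mu^-$, where $\mu^+$ and $\mu^-$ are non-negative combinations of
the $\beta_i$ over disjoint sets of indices. Write $\nu=\nu^+-\nu^-$ in the same
way. By \eqref{signs} and Theorem \ref{tits},
\begin{align*}
0&\geq\la\mu^+,\mu\ra=q(\mu^+)-\la\mu^+,\mu^-\ra\geq q(\mu^+)\geq0,\\
0&\geq\la\nu,\nu^+\ra=q(\nu^+)-\la\nu^-,\nu^+\ra\geq q(\nu^+)\geq0.
\end{align*}
Hence $\la\mu^+,\mu\ra=0$, and both $\mu^+$ and $\nu^+$ lie in $\ZZ\delta$. As
$\mu^+=\mu+\mu^-\neq0$, the vector $\nu^+$ is a rational multiple of $\mu^+$.
Therefore $\la\nu^+,\mu\ra=0$, and \eqref{signs} yields
\[
\la\nu,\mu\ra=-\la\nu^-,\mu\ra\geq0 .
\]
On the other hand, $\Hom_Q(W/U,U)$ embeds in $\Hom_Q(W,U)=0$. By \eqref{euler}
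we get $\Ext^1_Q(W/U,U)=0$, so $U$ is a direct summand of $W$.
\end{proof}

\begin{remark}
Separating positive and negative coefficients is the device of the classical
proof that simple roots are linearly independent. The last inequality in
\eqref{signs} is also combined with $q\geq0$ in \cite[Section 3]{CK}, where it
serves to exclude cycles of extensions.
\end{remark}

\subsection{Closedness of the orbit}
The passage from one-parameter subgroups to filtrations in the next proof is
King's \cite[Section 3]{K}, and the final comparison of dimensions is as in
\cite[Theorem 2.1]{Shm}.

\begin{prop}\label{tame}
If $Q$ is tame and $V\in\rep(Q,\beta)$ has a semi-simple endomorphism ring, then
$\SL(\beta)V$ is closed.
\end{prop}

\begin{proof}
Suppose not. Theorem \ref{HM} gives $\lambda:K^*\to\SL(\beta)$ such that
$V'=\lim_{s\to0}\lambda(s)V$ lies in the boundary of $\SL(\beta)V$. Let $V(x)_m$
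be the subspace of $V(x)$ on which $\lambda(s)$ acts by $s^m$, and put
$F_n(x)=\bigoplus_{m\geq n}V(x)_m$. The block $V(ta)_n\to V(ha)_m$ of $V(a)$ is
multiplied by $s^{m-n}$ under $\lambda(s)$. Since the limit exists, each $F_n$ is
a subrepresentation of $V$, and $V'\simeq\bigoplus_nF_n/F_{n+1}$.

Take $N\geq1$ with $V(x)_m=0$ whenever $|m|>N$, so that $F_{-N}=V$ and
$F_{N+1}=0$. Consider
\[
U=\bigoplus_{n=-N+1}^{N}F_n\ \leq\ V^{2N}.
\]
The condition $\det\lambda(s)(x)=1$ says that $\sum_m m\dim V(x)_m=0$. Hence
\[
\dim U(x)=\sum_m(m+N)\dim V(x)_m=N\beta(x)\qquad(x\in Q_0).
\]
By Lemma \ref{schur} and Proposition \ref{split}, there is a retraction
$V^{2N}\to U$. Its diagonal components are retractions $V\to F_n$, and these
restrict to retractions $F_{n-1}\to F_n$. So the filtration splits, and
$V'\simeq V$.

Write $V'=gV$ with $g\in\GL(\beta)$. By normality,
$\SL(\beta)V'=g\cdot\SL(\beta)V$ has the same dimension as $\SL(\beta)V$. This is
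a contradiction, since the boundary of an orbit has smaller dimension than the
orbit.
\end{proof}

\subsection{Stability weights}
Although Theorem \ref{main-thm} does not need them, the common stability weights
of \cite{CK} also follow from Proposition \ref{split}. We obtain their existence
only, whereas \cite{CK} gives an explicit recipe in the regular case.

\begin{corollary}
Let $Q$ be tame and let $V_1,\ldots,V_r$ be an orthogonal Schur sequence. There
is a linear form $\theta:\ZZ^{Q_0}\to\ZZ$ for which every $V_i$ is
$\theta$-stable, that is, $\theta(\dv V_i)=0$ and $\theta(\dv U)<0$ for all
proper non-zero $U<V_i$.
\end{corollary}

\begin{proof}
These subrepresentations $U$ have finitely many dimension vectors. Consider their
images in $\QQ^{Q_0}/\QQ\Lambda$. If no linear form is negative on all the
images, then $0$ is a rational convex combination of them. Clearing denominators
gives a non-empty list of proper non-zero subrepresentations $U_k<V_{i_k}$, with
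repetitions allowed, such that $\sum_k\dv U_k\in\Lambda$. By
Proposition \ref{split}, $\bigoplus_kU_k$ is a direct summand of
$\bigoplus_kV_{i_k}$. Then $U_k$ is a direct summand of the indecomposable
$V_{i_k}$, which is absurd. So such a form exists, and a positive multiple of it
is integral.
\end{proof}

\section{Proof of Theorem \ref{main-thm}}\label{proof-sec}
For a wild quiver we use the same obstruction as \cite{CK}: a Schur
representation with a subrepresentation of half its dimension vector. We build it
on $Q$ itself from the following lemma, whose dimension count is that of
Schofield \cite[Section 3]{Sch}.

\begin{lemma}\label{pair}
If $Q$ is wild, there is an orthogonal Schur sequence $X,Y$ with
$\dv X=\dv Y=\alpha$ and $q(\alpha)<0$.
\end{lemma}

\begin{proof}
By Theorem \ref{tits} we can choose a dimension vector $\alpha$ with
$q(\alpha)<0$ and $\sum_x\alpha(x)$ minimal. Put $d=\dim\rep(Q,\alpha)$. For
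$0\leq\gamma\leq\alpha$, let $Z_\gamma\subseteq\rep(Q,\alpha)$ consist of the
representations having a subrepresentation of dimension vector $\gamma$. The
choice of subspaces of dimensions $\gamma(x)$ ranges over a product of
Grassmannians of dimension $\sum_x\gamma(x)(\alpha-\gamma)(x)$. Preserving given
subspaces imposes $\sum_a\gamma(ta)(\alpha-\gamma)(ha)$ independent linear
conditions on a representation. Hence
\[
\dim Z_\gamma\leq d+\la\gamma,\alpha-\gamma\ra .
\]
Also, each $\GL(\alpha)$-orbit has dimension at most
$\dim\GL(\alpha)=d+q(\alpha)<d$. So there are two non-isomorphic representations
$X$ and $Y$ outside the finitely many $Z_\gamma$ with
$\la\gamma,\alpha-\gamma\ra<0$.

Suppose that $f$ is a non-zero, non-invertible morphism with source and target in
$\{X,Y\}$. Its image and kernel have non-zero dimension vectors $\gamma$ and
$\alpha-\gamma$. In
\[
q(\alpha)=q(\gamma)+q(\alpha-\gamma)
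+\la\gamma,\alpha-\gamma\ra+\la\alpha-\gamma,\gamma\ra,
\]
the first two terms are non-negative by the minimality of $\alpha$, and the last
two by the choice of $X$ and $Y$. This contradicts $q(\alpha)<0$. Thus $X,Y$ is
an orthogonal Schur sequence.
\end{proof}

\begin{prop}\label{wild}
Every wild quiver has a Schur representation that is not locally semi-simple.
\end{prop}

\begin{proof}
Take $X$, $Y$ and $\alpha$ from Lemma \ref{pair}. By \eqref{euler},
$\dim\Ext^1_Q(Y,X)=-q(\alpha)>0$, so there is a non-split exact sequence
\[
0\longrightarrow X\longrightarrow V\longrightarrow Y\longrightarrow0 .
\]
We check that $V$ is Schur, by an argument familiar from Ringel's simplification
\cite{R}. Since $\Hom_Q(X,Y)=0$, an endomorphism $\varphi$ of $V$ preserves $X$,
and so acts on it by a scalar $c$. Then $\varphi-c$ factors through a morphism
$\psi:Y\to V$. The composite $Y\to V\to Y$ is a scalar, which is zero because the
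sequence does not split. So $\psi\in\Hom_Q(Y,X)=0$, and $\varphi=c$.

Choose vector space splittings $V(x)=X(x)\oplus Y(x)$, and let $\lambda(s)$ act
by $s$ on $X(x)$ and by $s^{-1}$ on $Y(x)$. As $\dv X=\dv Y$, we have
$\lambda(s)\in\SL(2\alpha)$. The only off-diagonal block of $V(a)$ is multiplied
by $s^2$, so $\lim_{s\to0}\lambda(s)V=X\oplus Y$. This limit is not isomorphic to
the Schur representation $V$. Hence $\SL(2\alpha)V$ is not closed.
\end{proof}

\begin{remark}
In \cite[Section 4]{CK} the counterexample is transported from a representation
of the three-arrow Kronecker quiver. In the arXiv version its three matrices are
all diagonal, so that it is decomposable. Replacing the third one by
$\left[\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right]$ repairs that
example.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Proposition \ref{tame} shows that (1) implies (2). If (1) fails, then
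Proposition \ref{wild} gives a representation with endomorphism ring $K$ that is
not locally semi-simple, so (2) fails.
\end{proof}

\end{document}
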